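\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{nntheorem}{Theorem}
\newtheorem{nndef}[nntheorem]{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bL}{\mathbb L}
\newcommand{\mc}{\mathcal}
\newcommand{\cS}{\mathcal S}
\newcommand{\TB}{\mathtt B}
\newcommand{\TC}{\mathtt C}
\newcommand{\TU}{\mathtt U}
\newcommand{\TL}{\mathtt L}
\newcommand{\ts}{\mathtt s}
\newcommand{\oB}{{\overline{\mathtt B}}}
\newcommand{\oC}{{\overline{\mathtt C}}}
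\newcommand{\oS}{{\overline\Sigma}}
\newcommand{\trop}{{\mathtt{trop}}}
\DeclareMathOperator{\Trop}{\mathtt{Trop}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\sPL}{sPL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\slope}{slope}

\title{Tropicalization of $\psi$ classes via the normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cavalieri and Gross that algebraic $\psi$ classes tropicalize to tropical $\psi$ classes. One computation near a section identifies both tropical line bundles in their theorem with the same sheaf of functions on the base. It also shows that the hypothesis of the theorem is necessary.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a question raised by Cavalieri, Gross and Markwig in \cite{CGM}:
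\begin{quote}
\emph{Does tropicalization take the $\psi$ classes of a family of algebraic curves to those of the associated tropical family?}
\end{quote}
Cavalieri and Gross \cite{CG} proved that it does whenever the tropical classes are defined. Our aim is a simpler proof of their theorem. Section \ref{sec:results} states the results, and Section \ref{sec:context} compares the two arguments.

\subsection{Results}\label{sec:results}
Let $X$ be a toroidal variety. A strict piecewise linear function $\chi$ near a cone $\sigma$ of $\Sigma_X$ determines a line bundle $\cl_\sigma(\chi)$ on the closed stratum $V(\sigma)$. In \cite{CG}, the affine functions are the kernel of the maps $\cl_\sigma$. We use their other fibers as well.

\begin{nndef}[Definition \ref{def:S}]
For a line bundle $L$ on $X$, let $\cS(L)$ be the sheaf of continuous real functions on the extended cone complex $\oS_X$ which, near each point interior to a cone $\sigma\in\Sigma_X$, are strict piecewise linear of class $L|_{V(\sigma)}$.
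\end{nndef}

Consider a family of marked curves $\mc C\to\mc B$ with tropicalization $\oC\to\oB$. Near the $i$-th section $\ts_i$, the space $\oC$ is the product of $\oB$ and a leg with coordinate $t$. The normal bundle of the algebraic section is dual to the cotangent line bundle $\bL_i$, so
\[
\cl(\chi+kt)=\cl(\chi)\otimes\bL_i^{-k}
\]
for a function $\chi$ on the base and $k\in\Z$. Thus $\chi+t$ is affine exactly when $\chi$ is a section of $\cS(\bL_i)$. This says that the tropical cotangent line bundle $\bL_i^\trop$ is $\cS(\bL_i)$. The same formula, read along the zero section of a line bundle $L$, says that $\Trop(L)$ is $\cS(L)$. The main theorem follows.

\begin{nntheorem}[Theorem \ref{thm:main}, Corollary \ref{cor:psi}]\label{thm:intro}
Let $\mc C\to\mc B$ be a tropicalizable family of $n$-marked stable curves and let $1\le i\le n$. Then $\Aff_\oC(\ts_i)$ is a tropical line bundle if and only if $\Trop(\bL_i)$ is one. In that case there is a canonical isomorphism
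\[
\Trop(\bL_i)\cong\bL_i^\trop .
\]
If moreover $\mc B$ is complete, so that $\Trop(\psi_i)$ is defined, then
\[
\Trop(\psi_i)=\psi_i^\trop .
\]
\end{nntheorem}

This is \cite[Theorem 5.5, Corollary 5.11]{CG}, with the implication ``if'' added. The sheaves $\cS(L)$ also make the hypothesis easy to test.

\begin{nntheorem}[Proposition \ref{prop:criterion}, Corollary \ref{cor:genusone}]
The equivalent conditions of Theorem \ref{thm:intro} hold exactly when $\bL_i$ is trivial on every locally closed stratum of $\mc B$. In genus one, $\Aff_\oC(-12\ts_i)$ is always a tropical line bundle.
\end{nntheorem}

\subsection{Context and commentary}\label{sec:context}
Tropical $\psi$ classes in genus zero are due to Mikhalkin \cite{Mik}. They were compared with the algebraic ones in \cite{KM,Katz,Gross}, and a different genus-zero construction appears in \cite{GLRS}. The definition in arbitrary genus is that of \cite{CGM}. The only earlier proof of the general comparison that we know is the one in \cite{CG}.

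That proof passes through the line bundle $\mc O_{\mc C}(s_i)$ on the whole of $\mc C$. Its total space is tropicalized, and the result is matched with $\Aff_\oC(\ts_i)$ by way of an auxiliary torsor \cite[Propositions 5.2, 5.3]{CG}. One then dualizes and pulls back along the section. Since the section lands at infinity, this uses functoriality for non-dominant morphisms and the compatibility of tropicalized bundles with pull-back \cite[Propositions 3.5, 3.12, 4.5]{CG}. The passage to Chern classes uses a characterization of tropicalizable bundles by global combinatorially principal functions \cite[Proposition 4.6, Corollary 4.7]{CG}.

None of these steps is needed here. We never tropicalize a bundle on $\mc C$. Instead we write down all affine functions near the section (Proposition \ref{prop:section}), and read both line bundles off the answer.

Several ingredients are borrowed. The definitions in Section \ref{sec:prelim} come from \cite{CGM,CG}. For the zero section of a line bundle, the class formula above occurs in the proof of \cite[Proposition 4.4]{CG}, and so do, up to sign, the sections of $\cS(L)$. The analogy between a neighborhood of $\ts_i$ and the tropicalized normal bundle is mentioned in \cite[Section 1.4]{CG} to motivate a sign convention; see also \cite{Shaw} for normal bundles of curves in tropical surfaces. Our contribution is to prove that this analogy is an isomorphism, with no hypothesis on the supply of affine functions, and to deduce the theorem from it. The intersection formula \eqref{eq:degree} is the usual toric one \cite{FS,Katz,Gross} and is used in \cite{CG} too. No result of \cite{CG} is assumed.

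\subsection{Notations and Conventions}
The ground field is algebraically closed of characteristic zero. We put $\T=\R\cup\{\infty\}$ and follow the $\min$ convention. Notation and signs agree with \cite{CG}. Tensor powers are written $L^k$.

\section{Preliminaries}\label{sec:prelim}

This section lists the definitions that enter Theorem \ref{thm:intro}, together with standard facts on toroidal embeddings. For the latter see \cite[II.1]{KKMS} and \cite[Section 2]{Gross}.

\subsection{Cone complexes and toroidal embeddings}\label{sec:cones}
A \emph{toroidal variety} is a variety $X$ with an open subset $X_0$ such that, Zariski locally, $X_0$ is the preimage of the torus under an \'etale map to a toric variety. Its boundary is $\partial X=X\setminus X_0$. Each cone $\sigma$ of the complex $\Sigma=\Sigma_X$ corresponds to a stratum $O(\sigma)$ with closure $V(\sigma)$. The lattice $M^\sigma$ of integral linear functions on $\sigma$ is the group of boundary Cartier divisors near $O(\sigma)$, and the monoid $M^\sigma_+$ of non-negative functions corresponds to the effective ones.

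The extended cones $\overline\sigma=\Hom(M^\sigma_+,[0,\infty])$ glue to a space $\oS$, whose \emph{finite part} is $\Sigma$. It is partitioned into the relative interiors $(\sigma/\tau)^\diamond$ of the cells $\sigma/\tau$, where $\tau$ is a face of $\sigma$. The \emph{open star} $\oS^{\sigma/\tau}$ is the union of the $(\delta/\epsilon)^\diamond$ with $\delta\supseteq\sigma$ and $\epsilon\subseteq\tau$. For $\tau=0$ we write $\Sigma^\sigma$. The open stars $\oS^{\tau/\tau}$ of the points $\tau/\tau$ cover $\oS$.

A \emph{dominant toroidal morphism} is a dominant morphism that is toric in suitable charts. A \emph{toroidal morphism} $f$ is a dominant toroidal morphism to a closed stratum of the target. It induces a map $\Trop(f)$ of extended cone complexes.

The group $\sPL(\Sigma^\sigma)$ of \emph{strict piecewise linear} functions consists of the functions on $\Sigma^\sigma$ given on each cone $\delta\supseteq\sigma$ by a constant plus some $m_\delta\in M^\delta$. Such a function is \emph{constant on a face} $\tau$ of $\sigma$ if $m_\sigma|_\tau=0$. The divisors $m_\delta$ agree near the points of $V(\sigma)$, so their line bundles glue on $V(\sigma)$. This gives homomorphisms
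\begin{equation}\label{eq:cl}
\cl_\sigma\colon\sPL(\Sigma^\sigma)\to\Pic V(\sigma),
\qquad \cl_\delta(\chi)=\cl_\sigma(\chi)|_{V(\delta)}\quad\text{for }\delta\supseteq\sigma .
\end{equation}
The bundle $\cl_\sigma(\chi)$ is denoted $\mc O_{X_\sigma}(\chi)|_{V(\sigma)}$ in \cite{CG}.

The cone complex of $V(\tau)$ is $\Sigma^\tau/\tau$. Concretely, the functions $\chi\in\sPL(\Sigma^\tau)$ that vanish on $\tau$ correspond bijectively to the Cartier divisors on $V(\tau)$ supported outside $O(\tau)$. The divisor of $\chi$ has line bundle $\cl_\tau(\chi)$, and its cycle is
\begin{equation}\label{eq:divisor}
\sum_\sigma\slope_{\sigma/\tau}(\chi)\,[V(\sigma)] .
\end{equation}
Here $\sigma$ runs over the cones that have $\tau$ as a facet, and the slope is the value on the primitive generator of the ray $\sigma/\tau$.

\subsection{Affine structures}\label{sec:aff}
A function $\chi\in\sPL(\Sigma^\sigma)$ is \emph{affine at $\sigma$} if $\cl_\sigma(\chi)$ is trivial. These functions generate the sheaf $\Aff_\Sigma$. A section of $\Aff_\oS$ is a real-valued piecewise linear function whose restriction to the finite part is affine.

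If the boundary has self-intersections, or two cones meet in more than one face, \cite{CG} applies this definition after a subdivision. We check in Section \ref{sec:self} that this convention does not affect our argument.

\subsection{Tropical cycles}\label{sec:cycles}
A \emph{$d$-weight} $w$ assigns an integer to each $d$-dimensional cone of $\Sigma$. For a cone $\tau$ of dimension $d-1$ and a function $\chi\in\sPL(\Sigma^\tau)$ vanishing on $\tau$, put
\[
\langle\chi,w\rangle_\tau=\sum_\sigma\slope_{\sigma/\tau}(\chi)\,w(\sigma).
\]
The weight is a \emph{tropical cycle} if this number is zero whenever $\chi$ is affine. Cycles are regarded on $\oS$ by taking closures.

A tropical Cartier divisor $D$ is given by real-valued piecewise linear local equations, up to affine functions. It is \emph{combinatorially principal} if along each cell the equation can be chosen to vanish on that cell. The cycle $D\cdot w$ then has weight $-\langle f,w\rangle_\tau$ at $\tau$, where $f$ is a local equation vanishing on $\tau$.

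If $X$ is complete and $c\in A^{\dim X-d}(X)$, then $\Trop(c)$ is the $d$-weight $\sigma\mapsto\deg(c\cap[V(\sigma)])$. The fundamental class is $[\Sigma]=\Trop(1)$.

\subsection{Tropical line bundles and psi classes}\label{sec:bundles}
A \emph{tropical line bundle} on $\oS$ is an $\Aff_\oS$-torsor. Equivalently, it is a space $\TL\to\oS$ with local \emph{trivializations}: isomorphisms $\TU\times\T\to\TL|_\TU$ over $\TU$ that preserve the affine structures and commute with translation in the fibers. The torsor is the sheaf of trivializations. If a section of $\TL$ has a combinatorially principal divisor $D$, then $c_1(\TL)\frown w$ is the class of $D\cdot w$ in the tropical Chow group of $\oS$.

Let $L$ be a line bundle on $X$. Its total space is toroidal, with boundary the zero section together with the preimage of $\partial X$. Its extended cone complex is $\oS\times[0,\infty]$. The \emph{tropicalization} $\Trop(L)$ is $\oS\times\T$, with the affine structure extended linearly from $\oS\times(0,\infty]$. It need not have local trivializations.

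By a \emph{family} we mean a toroidal morphism $\pi\colon\mc C\to\mc B$ with toroidal sections $s_1,\dots,s_n$ that make it a family of stable marked curves. The \emph{tropicalizable} families of \cite[Definition 3.18]{CG} satisfy two further conditions, which we do not use. We write $\oC\to\oB$ for $\Trop(\pi)$ and $\ts_i$ for $\Trop(s_i)$. As usual, $\bL_i=s_i^*\mc O_{\mc C}(-s_i)$ and $\psi_i=c_1(\bL_i)$.

For $k\in\Z$, the sections of $\Aff_\oC(-k\ts_i)$ on $\TU$ are the affine functions on $\TU\setminus\ts_i(\oB)$ that approach $\ts_i$ with slope $k$ along the $i$-th leg. When $\Aff_\oC(-\ts_i)$ is a torsor, one sets
\[
\bL_i^\trop=\ts_i^*\Aff_\oC(-\ts_i),\qquad\psi_i^\trop=c_1(\bL_i^\trop).
\]
Here $\ts_i^*$ is the inverse image $\ts_i^{-1}$, followed by extension of the structure group along $\ts_i^{-1}\Aff_\oC\to\Aff_\oB$. The equation $\Trop(\psi_i)=\psi_i^\trop$ means that $\Trop(\psi_i)$ represents $\psi_i^\trop\frown[\TB]$.

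\section{Affine structures near a section}

We first record the stalks of $\cS(L)$. We then use these sheaves to describe the affine functions near a section.

\subsection{The sheaf attached to a line bundle}
Let $L$ be a line bundle on a toroidal variety $X$ with cone complex $\Sigma$.

\begin{definition}\label{def:S}
For $\TU\subseteq\oS$ open, $\cS(L)(\TU)$ is the set of continuous functions $\TU\to\R$ that, for every $\sigma\in\Sigma$, agree near each point of $\TU\cap\sigma^\diamond$ with some $\chi\in\sPL(\Sigma^\sigma)$ satisfying $\cl_\sigma(\chi)=L|_{V(\sigma)}$.
\end{definition}

\begin{lemma}\label{lem:stalk}
The stalk of $\cS(L)$ at $x\in(\sigma/\tau)^\diamond$ is
\[
\{\chi\in\sPL(\Sigma^\sigma)\mid\chi\text{ is constant on }\tau\text{ and }\cl_\sigma(\chi)=L|_{V(\sigma)}\},
\]
and each germ extends to a piecewise linear section on $\oS^{\sigma/\tau}$. In particular, $\cS(\mc O_X)=\Aff_\oS$.
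\end{lemma}

\begin{proof}
A function in the displayed set is constant on $\tau$, so it extends to a real-valued piecewise linear function on $\oS^{\sigma/\tau}$. By \eqref{eq:cl}, the extension is a section of $\cS(L)$.

Conversely, take a section near $x$. For each $\delta\supseteq\sigma$, the point $x$ has arbitrarily small neighborhoods in $\overline\delta$ with convex finite part. On such a convex set the section is locally, and hence globally, a constant plus an element of $M^\delta$. So its germ comes from a unique $\chi\in\sPL(\Sigma^\sigma)$. Let $y\in\sigma^\diamond$ project to $x$ and let $v\in\tau^\diamond$. The points $y+rv\in\sigma^\diamond$ tend to $x$ as $r\to\infty$. Definition \ref{def:S} at these points gives $\cl_\sigma(\chi)=L|_{V(\sigma)}$. Since $\chi(y+rv)$ stays bounded for each $v$, the function $\chi$ is constant on $\tau$.
\end{proof}

As the $\cl_\sigma$ are homomorphisms, we have $-\cS(L)=\cS(L^{-1})$ and $\cS(L)+\cS(L')\subseteq\cS(L\otimes L')$. Hence $\cS(L)$ is a pseudo-torsor over $\Aff_\oS$. It is a torsor exactly when all of its stalks are non-empty.

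\subsection{The neighborhood of a section}
Let $p\colon Y\to X$ be a dominant toroidal morphism, and let $s$ be a toroidal section along which $p$ is smooth of relative dimension one. Then $s(X)$ is a Cartier divisor, equal to $V(\rho)$ for a ray $\rho$. Let $t\colon\oS_Y\to[0,\infty]$ be the corresponding function, which has slope one on $\rho$ and vanishes on the other rays. Let $N=s^*\mc O_Y(s(X))$ be the normal bundle.

\begin{proposition}\label{prop:section}
The map $(\Trop(p),t)$ identifies the open set $\{t>0\}\subseteq\oS_Y$ with $\oS_X\times(0,\infty]$, and $\Trop(s)$ with $x\mapsto(x,\infty)$. The germs of affine functions at $(x,a)$ are the functions
\[
\chi+kt\qquad\text{with } k\in\Z \text{ and } \chi\in\cS(N^{-k})_x ,
\]
subject to $k=0$ if $a=\infty$.
\end{proposition}

\begin{proof}
A cone containing $\rho$ and contracted to $0$ by $\Trop(p)$ has its stratum in $s(X)\cap p^{-1}X_0=s(X_0)\subseteq O(\rho)$, so it equals $\rho$. Hence near $s(X)$ the boundary of $Y$ is $s(X)\cup p^{-1}\partial X$. If $z$ is a local equation of $s(X)$, the map $(p,z)$ to $X\times\mathbb A^1$ is \'etale along $s(X)$, and it turns toric charts of $X$ into toric charts of $Y$. The cones containing $\rho$ are therefore the products $\sigma\times\rho$ for $\sigma\in\Sigma_X$, with $V(\sigma\times\rho)=s(V(\sigma))$. This gives the first assertion.

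A strict piecewise linear function on the open star of $\sigma\times\rho$ has the form $\chi+kt$ with $\chi\in\sPL(\Sigma_X^\sigma)$ and $k\in\Z$. Its divisor is the pull-back of the divisor of $\chi$, plus $k\,s(X)$. Restricting along $s$ gives
\begin{equation}\label{eq:key}
s^*\cl_{\sigma\times\rho}(\chi+kt)=\cl_\sigma(\chi)\otimes N^k|_{V(\sigma)} .
\end{equation}
Let $x\in(\sigma/\tau)^\diamond$. By Lemma \ref{lem:stalk} on $Y$, the affine germs at $(x,a)$ are the functions $\chi+kt$ for which \eqref{eq:key} is trivial and which are constant on $\tau\times0$ if $a<\infty$, or on $\tau\times\rho$ if $a=\infty$. By Lemma \ref{lem:stalk} on $X$, these are the functions in the statement.
\end{proof}

The answer depends only on $X$ and $N$. So $\{t>0\}$ is isomorphic, with its affine structure, to the corresponding open subset of $\Trop(N)$.

\begin{corollary}\label{cor:bundle}
For every line bundle $L$ on $X$, the sheaf of trivializations of $\Trop(L)$ is isomorphic to $\cS(L)$ as a pseudo-torsor. A section $\chi$ corresponds to the trivialization with fiber coordinate $t-\chi$.
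\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:section} to the zero section of $L$, whose normal bundle is $L$. A trivialization over $\TU$ commutes with translations, so it has the form $(x,u)\mapsto(x,u+\chi(x))$. Its fiber coordinate $u=t-\chi$ is affine on $\TU\times\R$, so $\chi\in\cS(L)(\TU)$.

Conversely, let $\chi\in\cS(L)(\TU)$. Then $\cS(L^{-k})=\Aff_{\oS_X}-k\chi$ on $\TU$. The affine germs on $\Trop(L)|_\TU$ are thus the functions $\alpha+ku$ with $\alpha$ affine on the base, and with $k=0$ where $u=\infty$. These are the affine germs of $\TU\times\T$.
\end{proof}

\section{Tropicalization of $\psi$ classes}

We now apply Proposition \ref{prop:section} to a marked point.

\subsection{The cotangent line bundle}

\begin{theorem}\label{thm:main}
Let $\mc C\to\mc B$ be a family of $n$-marked stable curves, let $1\le i\le n$, and let $k\in\Z$. The map $\chi\mapsto\chi+kt$ is an isomorphism of pseudo-torsors
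\[
\cS(\bL_i^k)\xrightarrow{\ \sim\ }\ts_i^*\Aff_\oC(-k\ts_i).
\]
If one of $\Aff_\oC(k\ts_i)$, $\Aff_\oC(-k\ts_i)$ and $\Trop(\bL_i^k)$ is a tropical line bundle, then all three are, and $\Trop(\bL_i^k)\cong\ts_i^*\Aff_\oC(-k\ts_i)$. For $k=1$ this reads
\[
\Trop(\bL_i)\cong\bL_i^\trop .
\]
\end{theorem}

\begin{proof}
Marked points are smooth, so Proposition \ref{prop:section} applies to $s_i$, with $N=\bL_i^{-1}$. For $\TU\subseteq\oB$ open and $0<a<\infty$ it gives
\[
\Aff_\oC(-k\ts_i)\bigl(\TU\times(a,\infty]\bigr)=\cS(\bL_i^k)(\TU)+kt .
\]
Such products form a neighborhood basis at each point of the section. Hence $\ts_i^{-1}\Aff_\oC(-k\ts_i)=\cS(\bL_i^k)+kt$. The case $k=0$ says that $\ts_i^{-1}\Aff_\oC=\Aff_\oB$, so $\ts_i^*=\ts_i^{-1}$. This proves the first claim.

Away from the section, $\Aff_\oC(-k\ts_i)$ equals $\Aff_\oC$. It is therefore a torsor if and only if $\cS(\bL_i^k)$ is. This condition does not depend on the sign of $k$, since $\cS(\bL_i^{-k})=-\cS(\bL_i^k)$. Corollary \ref{cor:bundle} gives the rest.
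\end{proof}

\begin{remark}
In the introduction of \cite{CG} the hypothesis is placed on the sheaf $\Aff_\oC(\phi_i)$, where $\phi_i=t$. Its sections are the affine functions $f$ on the finite part such that $f+t$ has a real-valued piecewise linear extension. Away from the section this means that $f$ extends. Near the section it means in addition that $f=\chi+kt$ with $k=-1$. So this sheaf is $\Aff_\oC(\ts_i)$.
\end{remark}

\subsection{First Chern classes}

\begin{proposition}\label{prop:c1}
Let $X$ be a complete toroidal variety and let $c\in A^{\dim X-d}(X)$. Then $\Trop(c)$ is a tropical cycle. If $\Trop(L)$ is a tropical line bundle, then $c_1(\Trop(L))\frown\Trop(c)$ is defined and is represented by $\Trop(c_1(L)\cdot c)$.
\end{proposition}

\begin{proof}
Let $\dim\tau=d-1$ and let $\chi\in\sPL(\Sigma^\tau)$ vanish on $\tau$. Evaluating $c$ on the cycle \eqref{eq:divisor} gives
\begin{equation}\label{eq:degree}
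\langle\chi,\Trop(c)\rangle_\tau=\deg\bigl(c\cap c_1(\cl_\tau(\chi))\cap[V(\tau)]\bigr).
\end{equation}
This is zero if $\chi$ is affine, so $\Trop(c)$ is a cycle.

Suppose that $\Trop(L)$ is a tropical line bundle, and let $D$ be the divisor of its section $t=0$. For each cone $\sigma$ choose a germ $\chi_\sigma$ of $\cS(L)$ at the point $\sigma/\sigma$, with value zero there. By Lemma \ref{lem:stalk}, it extends to $\oS^{\sigma/\sigma}$ and vanishes on all the cells $\sigma/\epsilon$. By Corollary \ref{cor:bundle}, $-\chi_\sigma$ is an equation of $D$ on this open star. Thus $D$ is combinatorially principal.

The cycle $D\cdot\Trop(c)$ has no weight at infinity: near a cell $\sigma/\epsilon$ with $\dim\sigma=d$, the cycle $\Trop(c)$ is supported on $\overline\sigma$, where the equation vanishes. Its weight at $\tau$ is $-\langle-\chi_\tau,\Trop(c)\rangle_\tau$. Since $\cl_\tau(\chi_\tau)=L|_{V(\tau)}$, this equals $\Trop(c_1(L)\cdot c)(\tau)$ by \eqref{eq:degree}.
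\end{proof}

\begin{corollary}\label{cor:psi}
Suppose that $\mc B$ is complete and that $\Aff_\oC(\ts_i)$, or equivalently $\Aff_\oC(-\ts_i)$, is a tropical line bundle. Then $\Trop(\psi_i\cdot c)$ represents $\psi_i^\trop\frown\Trop(c)$ for every $c\in A^*(\mc B)$. For $c=1$ we get
\[
\Trop(\psi_i)=\psi_i^\trop .
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, this is Proposition \ref{prop:c1} for $L=\bL_i$.
\end{proof}

\subsection{Self-intersections}\label{sec:self}
It remains to account for the subdivisions mentioned in Section \ref{sec:aff}. They are used in \cite[Remarks 3.9, 3.19]{CG} to let the boundary of $\mc C$, though not of $\mc B$, have self-intersections. That definition presupposes the following lemma, which is \cite[Proposition 3.8]{CG}. We include a condensed version of their argument for completeness.

\begin{lemma}\label{lem:subdiv}
Let $X'\to X$ be the modification of a toroidal variety given by a proper subdivision $\Sigma'$ of $\Sigma$. Then $\Aff_{\Sigma'}=\Aff_\Sigma$.
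\end{lemma}

\begin{proof}
Let $\tau\in\Sigma'$ and $\sigma\in\Sigma$ with $\tau^\diamond\subseteq\sigma^\diamond$. The map $g\colon V(\tau)\to V(\sigma)$ is a proper surjection of normal varieties whose general fiber is a complete toric variety. So $g_*\mc O=\mc O$, and $g^*$ is injective on Picard groups. For $\chi\in\sPL(\Sigma^\sigma)$ we have $\cl_\tau(\chi)=g^*\cl_\sigma(\chi)$. Hence $\chi$ is affine at $\sigma$ if and only if it is affine at $\tau$.

We must also show that every function $\chi$ affine at $\tau$ comes from $\sPL(\Sigma^\sigma)$. Fix a cone $\delta\supseteq\sigma$ of $\Sigma$. The cones of $\Sigma'$ that contain $\tau$ and are full-dimensional in $\delta$ are connected through walls $\gamma\supseteq\tau$ with $\gamma^\diamond\subseteq\delta^\diamond$. The general fiber of $V(\gamma)\to V(\delta)$ is the toric curve of the wall. The degree of $\cl_\tau(\chi)$ on this curve is the change in slope of $\chi$ across $\gamma$ \cite[Proposition 6.3.8]{CLS}. This degree is zero, so $\chi$ has the same linear part on all these cones.
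\end{proof}

Now let $\mc C$ have toric charts only \'etale locally. The first paragraph of the proof of Proposition \ref{prop:section} still applies, and it produces Zariski charts along $s_i(\mc B)$. So an open neighborhood $W$ of $s_i(\mc B)$ is a toroidal variety. In any subdivision of $\TC$, the cones meeting $\{t>0\}$ have their closed strata over $s_i(\mc B)$. The affine structure of $\{t>0\}$ can therefore be computed over $W$, and by Lemma \ref{lem:subdiv} it is the one we used. As no other part of the affine structure of $\oC$ entered the argument, Theorem \ref{thm:intro} holds in this generality.

\section{An application in genus one}

This section is not needed for Theorem \ref{thm:intro}. We restate its hypothesis algebraically, and verify a twelfth-power version of it for every family of genus one.

\begin{proposition}\label{prop:criterion}
Let $L$ be a line bundle on a toroidal variety. Then $\Trop(L)$ is a tropical line bundle if and only if $L$ is trivial on every stratum $O(\tau)$. Consequently, $\Aff_\oC(-k\ts_i)$ is a tropical line bundle if and only if $\bL_i^k$ is trivial on every stratum of $\mc B$.
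\end{proposition}

\begin{proof}
By Lemma \ref{lem:stalk}, $\cS(L)$ is a torsor if and only if it has a germ at each point $\tau/\tau$. By the same lemma and Section \ref{sec:cones}, such a germ exists exactly when $L|_{V(\tau)}$ is the bundle of a Cartier divisor supported outside $O(\tau)$. This means that $L|_{V(\tau)}$ has a rational section without zeros or poles on $O(\tau)$. Now use Corollary \ref{cor:bundle} and Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:genusone}
For every family of genus one, $\Aff_\oC(-12\ts_i)$ is a tropical line bundle. If $\mc B$ is complete, then $c_1\bigl(\ts_i^*\Aff_\oC(-12\ts_i)\bigr)\frown[\TB]$ is represented by $12\Trop(\psi_i)$.
\end{corollary}

\begin{proof}
The fibers over $\mc B_0$ are toroidal curves, hence smooth. So the locus where a node persists is locally a union of boundary divisors, and the dual graph is constant along each stratum $O$. A fiber over $O$ consists of a core, which is a smooth genus-one curve or a cycle of rational curves, with rational trees attached. Let $p_i$ be the $i$-th marked point. There are three cases.

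If $p_i$ lies on a smooth core, the discriminant of this elliptic curve trivializes $\bL_i^{12}|_O$.

If $p_i$ lies on a cycle, the dualizing sheaf of the cycle has a generator with residues $\pm1$ at the nodes, unique up to sign. Its square trivializes $\bL_i^2|_O$.

If $p_i$ lies on a component $P$ of a tree, the special points of $P$ are distinguished by the markings they lead to. They therefore form sections over $O$. Choose two of them other than $p_i$. The form on $P$ with simple poles of residues $1$ and $-1$ at these points has no zeros, and its value at $p_i$ trivializes $\bL_i|_O$.

In each case $\bL_i^{12}|_O$ is trivial. We conclude by Proposition \ref{prop:criterion}, Theorem \ref{thm:main} and Proposition \ref{prop:c1}.
\end{proof}

With rational coefficients, tropical $\psi$ classes in genus one are thus defined for every family over a complete base, and they are the tropicalizations of the algebraic ones. A statement of this kind is obtained in \cite[Proposition 6.3]{CG} for a family of admissible covers, by pulling back from genus zero.

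\end{document}
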